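# Generic blow-up at the self-similar rate for a chemotaxis system with indirect signal production in supercritical dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the singularities of
$$u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v+w,\qquad w_t=\Delta w+u$$
in $\mathbb R^d$, $d\ge5$, for bounded radially nonincreasing data in the critical Morrey spaces. For an open and dense subset of the blow-up data, $u\asymp(T-t+|x|^2)^{-2}$ and $w\asymp(T-t+|x|^2)^{-1}$ near the singularity. Every ray of initial data has a threshold. Below it solutions decay, and above it this blow-up law holds outside a closed null set. We also show that the critical Morrey norms stay bounded at every blow-up, and we construct an exactly self-similar blow-up solution in each dimension $d\ge5$. The proofs use neither intersection numbers nor a monotonicity formula.

*2020 Mathematics Subject Classification.* 35B44, 35B51, 35K55, 35Q92.
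*Key words.* Chemotaxis, type I blow-up, generic singularities, self-similar solutions.

## 1. Introduction

### 1.1. Biological and mathematical background

In many aggregation processes the cells do not emit the attractant themselves, but release a substance which in turn produces it. Write $u$ for the cell density, $w$ for the intermediate substance and $v$ for the attractant. A basic model is
$$\begin{cases}u_t=\Delta u-\nabla\cdot(u\nabla v),\\ 0=\Delta v+w,\\ w_t=\Delta w+u\end{cases}\quad\text{in }\mathbb R^d\times(0,T),\qquad (u,w)|_{t=0}=(u_0,w_0).\tag{P}$$

### 1.2. Critical and supercritical dimensions

The system is invariant under $(u,w)\mapsto(\lambda^4u,\lambda^2w)(\lambda x,\lambda^2t)$, so the mass of $u$ is critical when $d=4$. Fujie and Senba [FS1, FS2] found the critical mass $64\pi^2$ for the fully parabolic version; see also [HL, MLL2]. For $d\ge5$, finite-time blow-up was proved for several versions of the model in [TW, ML, MLL1]. These works show that a singularity occurs, but do not determine its rate or shape.

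### 1.3. The parabolic-elliptic model in dimensions $d\ge3$

Much more is known for direct production, where $0=\Delta v+u$. Criteria for global existence in terms of the singular steady state are given in [BKP, N]. There is an explicit self-similar blow-up solution [BCKSV], which is radially stable for $d=3$ [GS].

Radially nonincreasing blow-up solutions of finite mass satisfy $u\le C|x|^{-2}$ [SWi]. For $3\le d\le9$ they are of type I, meaning that they blow up at the rate dictated by scaling [MS2], and they are asymptotically self-similar [GMS, CS]. Faster rates occur for $d\ge11$ [MS1, HQSW]. Without radial monotonicity, faster rates are stable in every dimension $d\ge3$ [CGMN].

The type I results rest on counting intersections for a scalar equation. So does the theorem of Matano and Merle [MM] on generic type I blow-up for the radial supercritical heat equation.

### 1.4. Statement of the problem

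Soga [So] began the study of thresholds for (P) with $d\ge5$. That paper identifies the singular steady state
$$u_C=8(d-2)(d-4)|x|^{-4},\qquad w_C=4(d-2)|x|^{-2},$$
and considers the regular steady states $(e^\phi,-\Delta\phi)$ asymptotic to it, where $\Delta^2\phi=e^\phi$. By [So, Theorem 1.5], the solution with data $\lambda(e^\phi,-\Delta\phi)$ is global for $\lambda\le1$ and blows up in finite time for $\lambda>1$. The dynamics for $5\le d\le12$ is raised as a problem in [So, Remark 1.11].

We ask how a typical solution of (P) behaves, and in particular how it blows up, when the data are not ordered with respect to any steady state. The radial problem is a system of two parabolic equations, so intersections cannot be counted. To our knowledge, no upper bound on the blow-up rate was known for any solution that decays at infinity.

### 1.5. Notation

Throughout, $d\ge5$ and $r=|x|$. The mass functions of a radial pair $(u,w)$ are
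$$M(r)=r^{-d}\int_0^r\rho^{d-1}u\,d\rho,\qquad W(r)=r^{-d}\int_0^r\rho^{d-1}w\,d\rho,\qquad U=(M,W).$$
The second equation of (P) is understood as $\nabla v=-xW$. Up to a dimensional factor, $\sup r^4M$ and $\sup r^2W$ are the critical Morrey norms $\|u\|_{M^{d/4}}$ and $\|w\|_{M^{d/2}}$ used in [So]. Inequalities and absolute values for pairs are taken componentwise.

Let $\mathcal X$ be the space of continuous radial pairs with norm
$$\sup(1+r)^4|u|+\sup(1+r)^2|w|.$$
Let $\mathcal D\subset\mathcal X$ consist of the nonnegative pairs with $u_0\not\equiv0$ whose mass functions are nonincreasing in $r$. It contains all bounded, continuous, radially nonincreasing nonnegative data with $u_0\not\equiv0$ and finite critical Morrey norms. We identify a datum with its mass functions $U_0$, and write $T$ for the maximal existence time.

If $R^2<T<\infty$, put $\mathcal Q_R=\{r\le R\}\times[T-R^2,T)$. Define
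$$\mathcal G=\{U_0\in\mathcal D:\ T<\infty,\ \text{and }U_t\ge\kappa U\text{ in }\mathcal Q_R\text{ for some }R,\kappa>0\}.$$

### 1.6. Main results

The first result holds for all data in $\mathcal D$.

**Theorem 1.1 (Morrey bounds).** *For every datum in $\mathcal D$ there is $C$ such that*
$$u(x,t)\le C|x|^{-4},\qquad w(x,t)\le C|x|^{-2}\qquad(x\ne0,\ 0\le t<T).$$

Thus the origin is the only possible blow-up point, and no mass concentrates there. The next two theorems are the main results.

**Theorem 1.2 (Generic blow-up).** *The set $\mathcal G$ is open in $\mathcal D$ and dense in $\{U_0\in\mathcal D:T<\infty\}$. For every datum in $\mathcal G$ there is $C$ such that, for $|x|\le1$ and $T/2\le t<T$,*
$$\frac{C^{-1}}{(T-t+|x|^2)^2}\le u\le\frac{C}{(T-t+|x|^2)^2},\qquad \frac{C^{-1}}{T-t+|x|^2}\le w\le\frac{C}{T-t+|x|^2}.\tag{1.1}$$

**Theorem 1.3 (Classification along rays).** *Let $U_0\in\mathcal D$. There is $\mu^*\in(0,\infty)$ such that the solutions with data $\mu U_0$ have the following properties.*

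*(i) If $0<\mu<\mu^*$, the solution is global, $\|u(t)\|_\infty\le Ct^{-2}$ and $\|w(t)\|_\infty\le Ct^{-1}$.*

*(ii) If $\mu>\mu^*$, the solution blows up in finite time. For $\mu$ in an open subset of $(\mu^*,\infty)$ of full Lebesgue measure, $\mu U_0\in\mathcal G$ and (1.1) holds.*

*(iii) Suppose that $|x|^4u_0+|x|^2w_0\to0$ as $|x|\to\infty$, as is the case for integrable data. Then the solution with $\mu=\mu^*$ blows up in finite time, and $\mu^*U_0\notin\mathcal G$.*

**Remark 1.4.** These statements hold for all $d\ge5$, including $5\le d\le12$. By (iii), a solution with integrable data in $\mathcal D$ either decays or blows up in finite time. For the ray through $(e^\phi,-\Delta\phi)$ we have $\mu^*=1$, and there (1.1) holds for every $\mu>1$ (Remark 7.3).

**Theorem 1.5 (Self-similar solutions).** *For every $d\ge5$ there is a smooth positive pair $(u_*,w_*)\in\mathcal G$ such that*
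$$u=\frac1{(1-t)^2}u_*\Big(\frac{x}{\sqrt{1-t}}\Big),\qquad w=\frac1{1-t}w_*\Big(\frac{x}{\sqrt{1-t}}\Big)$$
*solves (P).*

**Remark 1.6.** We do not prove that this profile is unique, or that the solutions in Theorem 1.2 converge to it after rescaling. We also leave open the blow-up rate for data outside $\mathcal G$.

### 1.7. Strategy and plan of the paper

Sections 2 and 3 contain the comparison principles and the local theory. Section 4 proves Theorem 1.1 with three coupled auxiliary functions, extending the scalar method of [FM, SWi].

Sections 5 and 6 contain the main new estimate. It says that a solution $Z$ of the linearized system which dominates $U$ and $|U_t|$ satisfies $Z_2\ge cW^2$ at the origin, provided $W$ is large there and comparable to its past maximum. If this failed, $U$ would be almost stationary over many scales, and hence close to the singular steady state. But near that state, positive linearized solutions grow too fast towards the origin.

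In Section 7 we apply the estimate twice. The choice $Z=\partial_\mu U$ gives type I blow-up wherever the blow-up time is differentiable in $\mu$. The choice $Z=U_t$ gives stability. The use of almost everywhere differentiability recalls Struwe's monotonicity trick [St]. The idea that one-sided perturbations select monotone singularities is familiar from mean curvature flow [CCMS]. Section 8 proves Theorem 1.5 by two-parameter shooting.

## 2. Comparison principles

Put $N=d+2$ and $\Delta_k=\partial_r^2+\frac{k-1}r\partial_r$. From now on $\Delta=\Delta_N$, balls $B_R$ lie in $\mathbb R^N$, and $M,W$ are regarded as radial functions on $\mathbb R^N$. As in [So], (P) becomes
$$M_t=\Delta M+uW,\qquad W_t=\Delta W+M,\tag{2.1}$$
where $u=rM_r+dM$ and $w=rW_r+dW$. The sign conditions defining $\mathcal D$ read
$$0\le u\le dM,\qquad 0\le w\le dW.\tag{2.2}$$
A smooth radial solution is called *$\Lambda$-admissible* if it satisfies (2.2), $r^4M\le\Lambda$ and $r^2W\le\Lambda$.

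The linearization of (2.1) at $U$ is
$$\partial_tZ_1=\Delta Z_1+W(r\partial_rZ_1+dZ_1)+uZ_2,\qquad \partial_tZ_2=\Delta Z_2+Z_1.\tag{2.3}$$
This system is cooperative, so the weak and strong maximum principles apply [PW]. The pair $U_t$ solves (2.3), and $U$ is a subsolution of (2.3).

Rescaling about a point $(0,t_0)$ is denoted by
$$U_R(x,t)=(R^4M,R^2W)(Rx,t_0+R^2t),\qquad Z_R(x,t)=(R^6Z_1,R^4Z_2)(Rx,t_0+R^2t).$$
It preserves (2.1), (2.3), admissibility and the inequality $Z\ge|U_t|$. It turns $Z\ge U$ into $Z_R\ge R^2U_R$.

The first lemma is a version of [So, Lemma 2.2].

**Lemma 2.1.** *Let $U$ be a bounded solution of (2.1) on $\mathbb R^N\times[t_1,t_2]$ with $u$ bounded and nonnegative. Let $\tilde U$ be a bounded subsolution with $r\tilde W$ bounded. If $\tilde U\le U$ at $t_1$, then $\tilde U\le U$ on $[t_1,t_2]$. The corresponding statement holds for supersolutions.*

*Proof.* Since $uW-\tilde u\tilde W=\tilde W(u-\tilde u)+u(W-\tilde W)$, the difference satisfies a cooperative linear inequality with bounded coefficients. ∎

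**Lemma 2.2.** *Let $\mathcal O$ be a ball or an annulus in $\mathbb R^k$, $k\ge2$, and let $\mathcal O'\Subset\mathcal O$. Suppose that $f\ge0$ and $f_t-\Delta_{\mathbb R^k} f-\beta\cdot\nabla f\ge g\ge0$ in $\mathcal O\times[t_1,t_2]$. Then*
$$f(x,t)\ge c\int_{\mathcal O'}f(\cdot,t_1)+c\int_{t_1}^{t-\delta}\!\!\int_{\mathcal O'}g\qquad(x\in\mathcal O',\ t_1+\delta\le t\le t_2).$$
*Here $c>0$ depends only on $\mathcal O,\mathcal O',\delta$ and upper bounds for $t_2-t_1$ and $|\beta|$.*

*Proof.* This is Duhamel's formula together with Aronson's interior lower bound for the Dirichlet Green function [A]. ∎

**Lemma 2.3.** *(i) For $\Lambda$-admissible solutions, all derivatives satisfy interior bounds in $\{r>0\}$ depending only on $\Lambda$ and the region. The bounds are uniform up to the final time.*

*(ii) If $U$ is $\Lambda$-admissible and $W\le L$ in $B_1\times[-1,0]$, then $M$ and all derivatives of $U$ are bounded in $B_{1/2}\times[-\frac12,0]$ in terms of $\Lambda$ and $L$.*

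*Proof.* The first equation of (2.1) is linear in $M$, with coefficients $rW$ and $dW$. So (i) follows from interior parabolic estimates. In (ii), $M_r\le0$ shows that $e^{-dLt}M$ is subcaloric. Since $r^{-4}\in L^1_{\rm loc}(\mathbb R^N)$, the local maximum estimate bounds $M$, and we continue as in (i). ∎

## 3. Local-in-time solutions

Put $P=-M_r/r$, $Q=-W_r/r$ and $\square=\partial_t-\Delta_{N+2}$. Then $u=dM-r^2P$ and $w=dW-r^2Q$. Differentiating (2.1) gives
$$\square P=W(rP_r+NP)+uQ,\qquad \square Q=P.\tag{3.1}$$

**Proposition 3.1.** *Each datum in $\mathcal D$ has a unique maximal solution that is locally bounded in $\mathcal X$. It is smooth for $t>0$, and depends smoothly on the datum on compact subintervals of $[0,T)$. It satisfies (2.2), and $u,w,P,Q>0$ for $t>0$. If $T<\infty$, then $W(0,\cdot)$ is unbounded.*

*Proof.* Let $H_t$ be the heat semigroup on $\mathbb R^d$. We solve
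$$u=H_tu_0+\int_0^t\nabla\cdot H_{t-s}(uxW)\,ds,\qquad w=H_tw_0+\int_0^tH_{t-s}u\,ds.$$
For $t\le1$, the operators $H_t$ and $t^{1/2}\nabla H_t$ are uniformly bounded in the weighted supremum norms. Also $|xW|\le C\|(u,w)\|_{\mathcal X}$. The contraction principle gives existence, uniqueness and smooth dependence. Smoothness and positivity of $u,w$ follow from linear theory.

The functions $f=dM-u=r^2P$ and $g=dW-w=r^2Q$ are bounded, continuous up to $t=0$, and zero at $r=0$. By (3.1),
$$f_t=\Delta_df-2dr^{-2}f+W(rf_r+df)+ug,\qquad g_t=\Delta_dg-2dr^{-2}g+f.$$
Hence $f,g\ge0$. Since $M$ is positive and decays at infinity, $P(\cdot,t)\not\equiv0$. So (3.1) gives $P,Q>0$.

Finally, $M(t)\le\exp\big(d\int_0^tW(0,s)\,ds\big)e^{t\Delta}M_0$. Together with the equation for $W$ and (2.2), this bounds the $\mathcal X$-norm on any bounded interval on which $W(0,\cdot)$ is bounded. ∎

Write $U^\mu$ and $T(\mu)$ for the solution with data $\mu U_0$ and its existence time. By Lemma 2.1, $U^\mu$ is nondecreasing and $T(\mu)$ is nonincreasing in $\mu$. The next lemma follows the homogeneity argument of Bénilan and Crandall [BC].

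**Lemma 3.2.** *The pair $Z=\mu\partial_\mu U^\mu$ solves (2.3), and $Z\ge U^\mu$ and $dZ\ge t|U^\mu_t|$.*

*Proof.* Write $U=U^\mu$. It is a subsolution of (2.3) with the same initial value as $Z$, so $Z\ge U$.

Now rescale about $(0,0)$. By (2.2), $\lambda^{-d}U\le U_\lambda\le\lambda^dU$ at $t=0$ for $\lambda\ge1$. Lemma 2.1 gives $U^{\lambda^{-d}\mu}\le U_\lambda\le U^{\lambda^d\mu}$. Differentiating at $\lambda=1$, we obtain
$$|(4M+rM_r,\ 2W+rW_r)+2tU_t|\le dZ.$$
By (2.2), the first term has absolute value at most $dU\le dZ$. ∎

**Lemma 3.3.** *(i) If $r^4M_0\le1/d$ and $r^2W_0\le1/d$, then $T=\infty$.*

*(ii) There is $C_0=C_0(d)$ such that $r^4M(r,t)\le C_0$ whenever $t+2r^2<T$.*

*(iii) If $r^2W_0\le\Lambda$, and $r^4M\le\Lambda$ on $[0,t_1]$, then $r^2W\le\Lambda$ on $[0,t_1]$.*

*In particular, every global solution is $\Lambda$-admissible for some $\Lambda$.*

*Proof.* (i) Let $q=r^2+\varepsilon$. We have $-\Delta q^{-2}\ge4q^{-3}$ and $-\Delta q^{-1}\ge q^{-2}$. Hence $\frac4d(q^{-2},q^{-1})$ is a supersolution. It dominates $U_0$ when $\varepsilon$ is small.

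(ii) By scaling, take $r=1$, $t=0$ and $T>2$. Both $M(\cdot,1)$ and $W(\cdot,1)$ dominate $e^{\Delta}M_0$, which is at least $cM_0(1)$ on $B_1$. We use a compactly supported self-similar subsolution, in the spirit of [SWe]. Put
$$L=42N,\quad \sigma=1+L^{-1}-t,\quad \xi=\frac{r^2}{L\sigma},\quad f=(1-\xi)_+^3,\quad g=(\tfrac5{11}-\xi)_+^3,$$
and $\tilde U=(a\sigma^{-2}f,\ b\sigma^{-1}g)$. The subsolution inequalities are
$$2f+\xi f'-L^{-1}(4\xi f''+2Nf')\le bg\,(df+2\xi f'),$$
$$b\big(g+\xi g'-L^{-1}(4\xi g''+2Ng')\big)\le af.$$
Since $f''\ge0$, the first follows from
$$5(\tfrac37-\xi)\le bg\,(d-(d+6)\xi)\qquad(0\le\xi\le1).$$
This holds for large $b$, because $\frac37<\frac5{11}\le\frac d{d+6}$. The second then holds for large $a$.

At $t=1$, $\tilde U$ is bounded and supported in $\bar B_1$. If $M_0(1)$ were large, Lemma 2.1 would give $T\le1+L^{-1}<2$.

(iii) Compare $W$ with $\Lambda r^{-2}$, using $-\Delta r^{-2}=2(d-2)r^{-4}$. ∎

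## 4. Proof of Theorem 1.1

Global solutions are covered by Lemma 3.3. For the others we prove a locally uniform statement.

**Proposition 4.1.** *Let $U_0\in\mathcal D$ and $T_1<\infty$. There are $\Lambda$ and a neighbourhood of $U_0$ in $\mathcal D$ such that each solution starting in this neighbourhood is $\Lambda$-admissible for $t<\min\{T,T_1\}$, where $T$ is its own existence time.*

*Proof.* All constants below are uniform in a small neighbourhood of $U_0$, and all times are smaller than $\min\{T,T_1\}$.

*Step 1: large radii.* Let $F(t)=\sup_{r\ge R}(r^4M+r^2W)$. For $r\ge R$, test the equations for $u$ and $w$ with a standard cutoff that equals $1$ on $\{|x|\le r\}$ and vanishes outside $\{|x|\le2r\}$. On the intermediate annulus $|\nabla v|\le F/r$. This gives
$$F(t)\le CF(0)+CR^{-2}\int_0^tF(1+F)\,ds,\qquad C=C(d).$$
Since $F(0)$ is bounded independently of $R$, we may fix $R$ so large that $F$ stays bounded.

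Fix a small $t_0>0$. For $t\le t_0$, Proposition 3.1 gives the assertion. Apply Lemma 2.2 to (3.1) in $\{R<r<3R\}$, starting at time $t_0/2$. Together with Proposition 3.1, this yields
$$P,Q\ge c,\quad M,W\le C\qquad\text{on the parabolic boundary of }\{r\le2R,\ t\ge t_0\}.\tag{4.1}$$

*Step 2: an auxiliary equation.* Let $\alpha=P/u$. We have
$$\square M=uW+2P,\qquad \square W=M+2Q,\qquad \square u=-4u_r/r+rWu_r+uw.$$
From $u_r/r=-(rP_r+NP)$ we obtain $u_r/(ru)=-(N\alpha+r\alpha_r)/(1+r^2\alpha)$. Combining these identities with (3.1) gives
$$\square\alpha=W(2\alpha+r\alpha_r)+(1+r^2\alpha)Q-\frac{2(2\alpha+r\alpha_r)(N\alpha+r\alpha_r)}{1+r^2\alpha}.$$
Hence, at any point where $-d\alpha\le r\alpha_r\le0$,
$$\square\alpha\ge W(2\alpha+r\alpha_r)+(1+r^2\alpha)Q-4N\alpha^2.\tag{4.2}$$

*Step 3: three barriers.* Put $C_d=4N+2d+d^2/4$, $\eta^2=1/(4C_d)$ and $\varepsilon'=\varepsilon(1-2\varepsilon)$. We claim that, for small $\varepsilon\in(0,\frac14)$,
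$$Q>\varepsilon'M,\qquad \alpha>\varepsilon W,\qquad \alpha>\varepsilon\eta\sqrt M\qquad(r\le2R,\ t\ge t_0).\tag{4.3}$$
By (4.1), these inequalities hold on the parabolic boundary. Suppose that one of them becomes an equality at a first time. At the touching point all three hold weakly, and the vanishing difference has zero gradient and nonpositive $\square$. Recall that $0\le r^2P\le dM$ and $0\le r^2Q\le dW$.

**(Case 1)** $Q=\varepsilon'M$. Since $P\ge\varepsilon uW$,
$$\square(Q-\varepsilon'M)=(1-2\varepsilon')P-\varepsilon'uW\ge2\varepsilon(\varepsilon-\varepsilon')uW>0.$$

**(Case 2)** $\alpha=\varepsilon W$. Then $r\alpha_r=-\varepsilon r^2Q\in[-d\alpha,0]$ and $M\le W^2/\eta^2$. In (4.2) the terms $\pm\varepsilon r^2WQ$ cancel. Also $(1-2\varepsilon)Q-\varepsilon M\ge-4\varepsilon^2M$. For small $\varepsilon$ this gives
$$\square(\alpha-\varepsilon W)\ge2\varepsilon W^2-4N\varepsilon^2W^2+(1-2\varepsilon)Q-\varepsilon M\ge\varepsilon W^2\Big(2-4N\varepsilon-\frac{4\varepsilon}{\eta^2}\Big)>0.$$

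**(Case 3)** $\alpha=\varepsilon\eta\sqrt M$. Then $r\alpha_r\in[-\frac d2\alpha,0]$ and $W\le\alpha/\varepsilon$. Since $P\le d\alpha M$,
$$\varepsilon\eta\,\square\sqrt M=\alpha\Big(\frac{uW+2P}{2M}+\frac{r^2P^2}{4M^2}\Big)\le\frac d2\alpha W+\Big(d+\frac{d^2}4\Big)\alpha^2.$$
By (4.2),
$$\square(\alpha-\varepsilon\eta\sqrt M)\ge Q-C_d\alpha^2/\varepsilon\ge\varepsilon M(\tfrac12-C_d\eta^2)>0.$$

Each case is a contradiction, so (4.3) holds.

*Step 4: conclusion.* We have $-rM_r/M=dr^2\alpha/(1+r^2\alpha)$. Since $d\ge5$, this exceeds $4$ when $r^2\alpha>4$. By (4.3), $r^4M$ is therefore decreasing in $r$ wherever it exceeds $16(\varepsilon\eta)^{-2}$. As it vanishes at $r=0$, it never exceeds this value on $[0,2R]$. Step 1 and Lemma 3.3(iii) finish the proof. ∎

## 5. Stationary problems

Let $A=8(d-2)(d-4)$. The singular steady state has mass functions $U_C=(8(d-2)r^{-4},4r^{-2})$. Let $\mathcal S_\Lambda$ be the set of $\Lambda$-admissible stationary solutions on $\{r>0\}$. The proof below uses logarithmic variables and an energy for $\Delta^2\phi=e^\phi$, as in [AGG].

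**Lemma 5.1.** *There are $c_*>0$ and $K\ge2$, depending only on $d$ and $\Lambda$, such that every nonzero $U\in\mathcal S_\Lambda$ has the following properties.*

*(i) $u>0$, and $r^2W\to4$ as $r\to\infty$.*

*(ii) If $\limsup_{r\to0}r^4u>0$, then $U=U_C$.*

*(iii) If $0<c_0\le c_*$ and $u(1)\ge c_0$, then $K^4u(K)\ge2c_0$.*

*Proof.* The first stationary equation is $u_r=-rWu$. If $u$ has a zero, then $u\equiv0$, and admissibility forces $M=W=0$. Thus $u>0$.

Put $s=\log r$ and $y=\log(r^4u)$. Then
$$y'=4-r^2W,\qquad r^4M=-(\partial_s-2)(\partial_s+d-2)(r^2W),\qquad e^y=(\partial_s+d-4)(r^4M).$$
With $\beta=d^2-10d+20$, it follows that
$$y''''+2(d-4)y'''+\beta y''-2(d-2)(d-4)y'=e^y-A.\tag{5.1}$$
Admissibility bounds $e^y$, $y'$ and $y''$. The formula for $r^4M$ then bounds $y'''$, and (5.1) bounds the higher derivatives. Define
$$E=y'y'''-\tfrac12y''^2+2(d-4)y'y''+\tfrac\beta2y'^2+Ay-e^y.$$
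By (5.1),
$$E'=2(d-4)y''^2+2(d-2)(d-4)y'^2\ge0.$$
Since $E-Ay$ is bounded, there is $C_1=C_1(d,\Lambda)$ with
$$y(s_2)\ge y(s_1)-C_1\qquad(s_1\le s_2).\tag{5.2}$$

Hence $y$ and $E$ are bounded on $[0,\infty)$, and $y'\in L^2(0,\infty)$. The derivative bounds imply that all derivatives of $y$ tend to zero as $s\to\infty$. By (5.1), $e^y\to A$. This proves (i).

Under the hypothesis of (ii), (5.2) makes $y$ bounded on $\mathbb R$. The same argument then applies as $s\to-\infty$. So $E$ has equal limits at $\pm\infty$, and $y\equiv\log A$.

For (iii), take $c_*=Ae^{-C_1}/4$, and suppose that $e^{y(S)}<2c_0$ for some $S>0$. By (5.2), $e^y\le A/2$ on $[0,S]$ and $-C_1\le y(S)-y(0)\le\log2$. Integrating (5.1) over $[0,S]$ gives $AS/2\le C(d,\Lambda)$. So any sufficiently large $K$ will do. ∎

The next lemma reduces the linearization at $U_C$ to a heat equation with an inverse-square potential, of the kind studied in [BG].

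**Lemma 5.2.** *There is $\gamma=\gamma(d)>2$ with the following property. Let $Z\ge0$ be a smooth solution of (2.3) with $U=U_C$ in $\{r>0,\ -1<t<0\}$, and assume $Z_2(\cdot,-\frac12)\not\equiv0$. Then, for some $c>0$,*
$$Z_2+r^2Z_1\ge c\,(r^2+|t|)^{-\gamma}\qquad(0<r\le1,\ -\tfrac14\le t<0).$$

*Proof.* The function $V=r^2Z_1$ satisfies $V_t=\Delta V+r^{-2}(2(d-2)V+AZ_2)$. Let
$$b=d-2+\sqrt{(d-2)(9d-34)},$$
the positive root of $b^2=2(d-2)b+A$. Then $Y=Z_2+(b/A)V$ solves
$$Y_t=\Delta Y+br^{-2}Y.$$
In the two comparisons below the subsolution is bounded near $r=0$. The origin is therefore handled by adding $\delta e^{Ct}r^{-d}$ to $Y$ and letting $\delta\to0$; note that $r^{-d}$ is harmonic.

First compare $Y$ with the heat flow of a nonzero compactly supported function lying between $0$ and $Y(\cdot,-\frac12)$. This gives $Y\ge c$ for $0<r\le1$ and $-\frac14\le t<0$.

Next let $q=r^2+\kappa|t|$ and $\xi=r^2/q\in[0,1]$. Then $(\partial_t-\Delta)q^{-\gamma}=\Theta q^{-\gamma}$, where $\Theta$ is bounded for $t$ away from $0$ and
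$$r^2\Theta=\gamma(\kappa+2N)\xi-4\gamma(\gamma+1)\xi^2.$$
For $\gamma=2$ and $\kappa=0$ the right side is $4N\xi-24\xi^2$. Its maximum on $[0,1]$ is smaller than $b$:

- For $d\ge10$ the maximum is $m=4(d-4)$, and $m^2-2(d-2)m-A=-32(d-4)<0$.
- For $d=5,6,7,8,9$ the maximum is $N^2/6$. These values are below $8.2,\ 10.7,\ 13.6,\ 16.7,\ 20.2$, while $b$ exceeds $8.7,\ 12.9,\ 17,\ 21,\ 25$ respectively.

Hence $\Theta\le br^{-2}$ for some $\gamma>2$ and $\kappa>0$, and $Y_t\ge\Delta Y+\Theta Y$. Comparison in $B_1\times[-\frac14,0)$ gives $Y\ge cq^{-\gamma}$. ∎

## 6. A lower bound for linearized solutions

**Proposition 6.1.** *For each $\Lambda$ there are $c_1,H_1>0$ with the following property. Let $U$ be $\Lambda$-admissible in $\bar B_1\times[-1,0]$, and let $Z$ be a smooth solution of (2.3) there with*
$$Z\ge U,\qquad Z\ge|U_t|.$$
*If $W(0,0)\ge H_1$ and $W(0,t)\le2W(0,0)$ for $-1\le t\le0$, then*
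$$Z_2(0,0)\ge c_1W(0,0)^2.$$

*Proof.* All rescalings are about $(0,0)$. For $R\le\frac14$ put
$$z(R)=\int_{B_1}(Z_R)_2(x,-1)\,dx.$$
Apply Lemma 2.2 to the second equation of (2.3). For each compact $\mathcal K\subset\mathbb R^N\times(-\infty,-1)$ and all sufficiently small $R$,
$$\|Z_R\|_{L^1(\mathcal K)}\le C_{\mathcal K}\,z(R).\tag{6.1}$$
The same lemma gives
$$(Z_R)_2\ge c\,z(R)\quad\text{on }B_1\times[-\tfrac34,0].\tag{6.2}$$

Suppose that the proposition fails. Then there is a sequence of pairs $(U,Z)$, whose index $n$ we suppress, such that
$$\ell_n:=W(0,0)^{-1/2}\to0,\qquad \eta_n:=\ell_n^4Z_2(0,0)\to0.$$
We pass to subsequences freely.

*Step 1: the innermost scale.* We have $W_{\ell_n}\le2$ and $W_{\ell_n}(0,0)=1$. By Lemma 2.3, $U_{\ell_n}$ converges smoothly on compact subsets of $\mathbb R^N\times(-\infty,0]$. Since $(Z_{\ell_n})_2(0,0)=\eta_n$, Lemma 2.2 shows that $Z_{\ell_n}\to0$ in $L^1_{\rm loc}(\{t<0\})$. As $Z_{\ell_n}\ge|\partial_tU_{\ell_n}|$, the limit is a nonzero element of $\mathcal S_\Lambda$.

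By Lemma 5.1(i), the limit has $u(1)>0$. Fix $c_0\in(0,c_*]$ smaller than this value. Call a scale $R$ *nondegenerate* if $u_R(1,-2)\ge c_0$. Then $\ell_n$ is nondegenerate for large $n$. Lemma 2.2 also gives, for each fixed $j$ and large $n$,
$$z(K^j\ell_n)\le C_j\eta_n.\tag{6.3}$$

*Step 2: two facts about nondegenerate scales.*

(a) *There is $\delta\in(0,1/(4K))$, independent of $n$, such that if $R\le\delta$ is nondegenerate and $z(R)\le\delta$, then $KR$ is nondegenerate.*

Otherwise take counterexamples with $\delta\to0$. By Lemma 2.3(i) and (6.1), $U_R$ converges on $\{r>0,\ t<-1\}$ to an element of $\mathcal S_\Lambda$ with $u(1)\ge c_0$. By Lemma 5.1(iii), $u_{KR}(1,-2)=K^4u_R(K,-2K^2)$ has a limit of at least $2c_0$. This is a contradiction.

(b) *If $R\le\frac14$ is nondegenerate, then $z(R)\ge cR^2$.*

Indeed, $M_R(\cdot,-2)\ge c_0/d$ on $B_1$ by (2.2). Applying Lemma 2.2 to $M_R$ and then to $W_R$ gives $W_R(\cdot,-1)\ge c$ on $B_1$. Now use $Z_R\ge R^2U_R$.

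*Step 3: a stopping scale.* Let $j_n$ be the least $j\ge0$ such that $z(K^j\ell_n)>\sqrt{\eta_n}$ or $K^j\ell_n>\delta$. Put $R_n=K^{j_n}\ell_n$. By (6.3), $j_n\to\infty$. By (a), the scales $K^j\ell_n$ with $j\le j_n$ are all nondegenerate for large $n$.

By (b), $c(R_n/K)^2\le\sqrt{\eta_n}$. Thus $R_n\to0$, and it is the first stopping condition that holds at $R_n$. For each fixed $i\ge1$ and large $n$, we therefore have
$$z(K^{-i}R_n)\le\sqrt{\eta_n}<z(R_n).\tag{6.4}$$

*Step 4: the limit at the stopping scale.* Let $\bar U$ be the limit of $U_{R_n}$ on $\{r>0,\ t\le0\}$. By (6.1) and (6.4), it is stationary for $t<-K^{-2i}$ for every $i$. Hence $\bar U\in\mathcal S_\Lambda$. Nondegeneracy gives $r^4\bar u\ge c_0$ at every $r=K^{-i}$. By Lemma 5.1(ii), $\bar U=U_C$.

Again by (6.1) and (6.4), $Z_{R_n}/z(R_n)$ is bounded in $L^1_{\rm loc}(\{t<0\})$. On $\{r>0,\ t<0\}$ it converges weakly, in the sense of measures, to a nonnegative distributional solution $\bar Z$ of (2.3) with $U=U_C$. This solution is smooth by parabolic regularity. By (6.2), $\bar Z_2(\cdot,-\frac12)\not\equiv0$.

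For $\rho=K^{-i}$, (6.1) and (6.4) give
$$\int_{-3}^{-2}\!\int_{B_1}(\rho^6\bar Z_1+\rho^4\bar Z_2)(\rho x,\rho^2t)\,dx\,dt\le C,$$
with $C$ independent of $i$. By Lemma 5.2, the left side is at least $c\rho^{4-2\gamma}$ for large $i$. Since $\gamma>2$, this is a contradiction. ∎

## 7. Proof of Theorem 1.2 and Theorem 1.3

Blow-up is called *type I* if $W(0,t)\le C/(T-t)$. In that case Theorem 1.1 and Lemma 2.3(ii) give the upper bounds in (1.1) for all $x$, and the same bounds for $M$ and $W$. Moreover $U$ extends smoothly to $t=T$ for $r>0$.

Consequently, as $R\to0$, the rescalings $U_R$ about $(0,T)$ are precompact in $C^\infty_{\rm loc}(\Omega)$, where
$$\Omega=(\mathbb R^N\times(-\infty,0])\setminus\{(0,0)\}.$$
Their limit points are called *blow-up limits*. They form a scale-invariant family, and each of them tends to zero uniformly as $t\to-\infty$.

**Proposition 7.1.** *If blow-up is type I, then every blow-up limit has $\bar u,\bar w>0$ in $\Omega$, and (1.1) holds.*

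*Proof.* At the origin, $M_t\le dMW$ and $W_t\le M$. Compare with the solutions $\frac2d((T'-t)^{-2},(T'-t)^{-1})$ of the corresponding ODE, where $T'>T$. Since $W(0,\cdot)$ is unbounded,
$$\max\{(T-t)^2M(0,t),\ (T-t)W(0,t)\}\ge2/d.$$
Hence a blow-up limit $\bar U$ is nonzero at every negative time.

Suppose that $\bar u$ vanishes at $(x_0,t_0)\in\Omega$. The strong maximum principle for the equation of $\bar u$ gives $\bar u=\bar M=0$ for $t<t_0$. Then $\bar W$ is caloric for $t<t_0$ and tends to zero as $t\to-\infty$, so it vanishes too. This is impossible. Thus $\bar u>0$, and the equation for $\bar w$ gives $\bar w>0$.

Suppose that a lower bound in (1.1) fails along points $(x_n,t_n)$. By the strong maximum principle, these points tend to $(0,T)$. Rescaling with $R_n^2=T-t_n+|x_n|^2$ produces a zero of $\bar u$ or $\bar w$ in $\Omega$, a contradiction. ∎

**Proposition 7.2.** *The set $\mathcal G$ is open in $\mathcal D$, and blow-up is type I for every datum in $\mathcal G$.*

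*Proof.* Let $U_t\ge\kappa U$ in $\mathcal Q_R$. Note that $U\ge c>0$ there, since $M\ge e^{t\Delta}M_0$ and $W\ge te^{t\Delta}M_0$.

Let $\tilde U$ be a solution with nearby data and existence time $\tilde T$. By Proposition 4.1 and Lemma 2.3(i), $\tilde U$, $\tilde U_t$ and $\tilde U_{tt}$ are uniformly bounded on $r=R$ for $T-R^2\le t<\min\{\tilde T,T+1\}$. Choose $\delta>0$ small, and then use continuous dependence up to time $T-\delta$. For sufficiently close data we obtain
$$\tilde U_t\ge\tfrac\kappa2\tilde U\tag{7.1}$$
on the parabolic boundary of $B_R\times[T-R^2,\min\{\tilde T,T+\delta\})$. Since $\tilde U_t$ solves (2.3) and $\tilde U$ is a subsolution, (7.1) holds throughout this cylinder.

In particular $h(t)=\tilde W(0,t)$ is increasing there. For $t\ge T-R^2/2$, apply Proposition 6.1 to $\tilde U_{R/2}$, rescaled about $(0,t)$. Take for $Z$ a fixed large multiple of $\partial_t\tilde U_{R/2}$. This gives $c,H>0$, uniform in the neighbourhood, such that
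$$h'\ge ch^2\quad\text{whenever }h\ge H.\tag{7.2}$$

Choose $t_1\in(T-R^2/2,T)$ with $W(0,t_1)>\max\{H,1/(c\delta)\}$. For close data the same holds for $h(t_1)$, and (7.2) forces $\tilde T\le t_1+\delta<T+\delta$. So (7.1) holds up to $\tilde T$, and $\tilde U_0\in\mathcal G$. Integrating (7.2) gives $h(t)\le1/(c(\tilde T-t))$ for $t\ge t_1$. ∎

**Remark 7.3.** If $T<\infty$ and $U_t\ge0$ everywhere, then $U_0\in\mathcal G$. Indeed, for small $R$, Theorem 1.1 and Lemma 2.2 give $U\le C$ and $U_t\ge c$ on the parabolic boundary of $\mathcal Q_R$, and comparison in (2.3) applies. This covers the data $\lambda(e^\phi,-\Delta\phi)$ with $\lambda>1$ from [So], whose mass functions are stationary subsolutions of (2.1).

**Proposition 7.4.** *Let $0<\mu_1<\mu_2\le2\mu_1$ and $t_1<T(\mu_2)$. Suppose that $U^{\mu_2}$ is $\Lambda$-admissible on $[0,t_1]$. Then*
$$t_1W^{\mu_1}(0,t_1)\le\frac{C(d,\Lambda)}{\log(\mu_2/\mu_1)}.$$

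*Proof.* By comparison, every $U^\mu$ with $\mu\le\mu_2$ is $\Lambda$-admissible on $[0,t_1]$. The function
$$G(\mu)=\max_{0\le t\le t_1}tW^\mu(0,t)$$
is nondecreasing and Lipschitz on $[\mu_1,\mu_2]$. We may assume that $G(\mu_1)\ge2H_1$.

Let $G$ be differentiable at $\mu$, and let the maximum be attained at $t_0$. Then $G'(\mu)=t_0\partial_\mu W^\mu(0,t_0)$. Rescale about $(0,t_0)$ with $R^2=t_0/2$. The rescaled solution satisfies $W_R(0,0)=G/2$, and $W_R(0,t)\le G$ on $[-1,0]$.

By Lemma 3.2, $d\mu\,\partial_\mu(U^\mu_R)$ dominates both $U_R^\mu$ and $|\partial_tU_R^\mu|$ on $[-1,0]$; here $R$ and $t_0$ are held fixed. Proposition 6.1 gives
$$\mu G'(\mu)\ge\frac{c_1}{2d}G(\mu)^2.$$
Integrating, we get $1/G(\mu_1)\ge\frac{c_1}{2d}\log(\mu_2/\mu_1)$. ∎

**Proof of Theorem 1.3(i).** Put $\mu^*=\sup\{\mu:T(\mu)=\infty\}$. By Lemma 3.3(i) and (ii), $0<\mu^*<\infty$. For $\mu<\mu^*$, choose $\mu_2\in(\mu,\min\{2\mu,\mu^*\})$. The solution $U^{\mu_2}$ is global, hence admissible. Proposition 7.4 gives $W^\mu(0,t)\le C/t$. Lemma 2.3(ii), at scale $\sqrt{t/2}$, gives $M^\mu(0,t)\le C/t^2$. ∎

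**Proof of Theorem 1.3(ii).** By definition, $T(\mu)<\infty$ for $\mu>\mu^*$. In view of Propositions 7.1 and 7.2, it suffices to show that $\mu U_0\in\mathcal G$ for almost every $\mu$ in a given compact interval $I\subset(\mu^*,\infty)$. By Proposition 4.1, one constant $\Lambda$ serves for all $\mu\in I$.

*Step 1: blow-up is type I for almost every $\mu$.* The monotone function $T(\cdot)$ is differentiable almost everywhere. At such a point there is $L>0$ with $T(\mu+h)>T(\mu)-Lh$ for small $h>0$. For $t$ near $T(\mu)$, apply Proposition 7.4 with $\mu_1=\mu$, $t_1=t$ and $\mu_2=\mu+(T(\mu)-t)/L$. This gives $W^\mu(0,t)\le C/(T(\mu)-t)$.

*Step 2: an upper bound for $\partial_\mu U$.* Put
$$\zeta(R,\mu)=\int_0^{T(\mu)}R^2\partial_\mu W^\mu(R,t)\,dt.$$
The integrand is nonnegative, and $R^2W^\mu(R,t)\le\Lambda$. Integrating first in $\mu$, we get $\int_I\zeta(R,\mu)\,d\mu\le\Lambda\max_IT$. By Fatou's lemma,
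$$\liminf_{R\to0}\zeta(R,\mu)<\infty\tag{7.3}$$
for almost every $\mu$.

Fix $\mu$ for which (7.3) holds and blow-up is type I. Write $U=U^\mu$, $T=T(\mu)$ and $Z=\partial_\mu U^\mu$. For $\rho^2<T$ define
$$\theta(\rho)=\min\{\theta\ge0:\ U_t\le\theta Z\text{ in }\mathcal Q_\rho\}.$$
This is finite by Lemma 3.2, and nondecreasing in $\rho$. For $R<\rho$,
$$\theta(\rho)\,\zeta(R,\mu)\ge R^2W(R,T)-R^2W(R,T-\rho^2).$$
The first term on the right is at least $c>0$, by (1.1). The second tends to zero as $R\to0$. So (7.3) gives
$$\theta_0:=\lim_{\rho\to0}\theta(\rho)>0.\tag{7.4}$$

*Step 3: every blow-up limit satisfies $\bar U_t\ge0$.* Suppose that $U_{R_n}\to\bar U$ and that a component of $\bar U_t$ is negative at $(x_0,t_0)$. By continuity and scale invariance we may assume $|x_0|<\frac12$ and $-1<t_0<0$. The pairs
$$V_n=\theta(R_n)Z_{R_n}-\partial_tU_{R_n}$$
are nonnegative solutions of the rescaled system (2.3) in $B_1\times[-1,0)$. Since $Z\ge0$, one component of $V_n$ is at least $c>0$ in a fixed neighbourhood of $(x_0,t_0)$.

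Put $\rho^2=|t_0|/4$. Let $\Gamma$ be the parabolic boundary of $B_\rho\times[-\rho^2,0)$. On compact subsets of $\Omega$, the coefficients of the system are uniformly bounded, and $u_{R_n}$ is uniformly positive by Proposition 7.1.

Apply Lemma 2.2 in $B_1$, first to that component and then to the other one. This bounds both components from below on $B_{1/2}\times[t_0/2,-\rho^2]$. A further application in $\{\rho/2<r<1\}$ carries the lower bound along $r=\rho$ up to $t=0$. Thus $V_n\ge c'$ on $\Gamma$, uniformly in $n$.

Since $|\partial_tU_{R_n}|\le C$ on $\Gamma$, we have $V_n\ge c''\partial_tU_{R_n}$ on $\Gamma$, with $c''>0$ independent of $n$. By comparison this holds in $B_\rho\times[-\rho^2,0)$. In other words,
$$\theta(\rho R_n)\le\frac{\theta(R_n)}{1+c''}.$$
Letting $n\to\infty$ contradicts (7.4).

*Step 4: conclusion.* Take a blow-up limit $\bar U=\lim U_{R_n}$. Suppose that a component of $\bar U_t$ vanishes at $(x_0,t_0)\in\Omega$. Then it vanishes for all $t<t_0$. By (2.3) and $\bar u>0$, so does the other component. This is impossible, since $\bar U$ is positive and tends to zero as $t\to-\infty$.

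Hence $\bar U_t>0$ in $\Omega$. For one large $n$ it follows that $U_t\ge\kappa U$ on the parabolic boundary of $\mathcal Q_{R_n}$, with $\kappa>0$. Comparison in (2.3) extends this to $\mathcal Q_{R_n}$. So $\mu U_0\in\mathcal G$. ∎

**Proof of Theorem 1.2.** Openness and (1.1) follow from Propositions 7.2 and 7.1. If $U_0$ is a blow-up datum, then $\mu^*\le1$. So $\mu U_0\in\mathcal G$ for almost every $\mu>1$, which gives density. ∎

**Proof of Theorem 1.3(iii).** Let $U$ be a global solution whose data satisfy $r^4M_0+r^2W_0\to0$ as $r\to\infty$. We show that
$$\sup_r(r^4M+r^2W)\to0\quad\text{as }t\to\infty.\tag{7.5}$$
Given (7.5), Lemma 3.3(i) and continuous dependence show that $\{\mu:T(\mu)=\infty\}$ is open. Hence $T(\mu^*)<\infty$. Since $\mathcal G$ is open, $\mu^*U_0\notin\mathcal G$.

The solution is $\Lambda$-admissible for some $\Lambda$. With $\omega=r^2W\le\Lambda$, the function $X=r^dM$ solves
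$$X_t=X_{rr}+\frac{\omega-d+1}{r}X_r.\tag{7.6}$$
For a suitable $C=C(d,\Lambda)$ and every $\eta>0$, the function $\eta(1+r^2+Ct)^{(d-4)/2}+C_\eta$ is a supersolution. For large $C_\eta$ it dominates $X$ initially, and hence for all times.

Fix $\varepsilon\in(0,1)$. Let $R(t)$ be the largest $r$ with $r^4M(r,t)\ge\varepsilon$, and put $R(t)=0$ if there is none. The preceding bound shows that $R(t)$ is locally bounded and that $R(t)=o(\sqrt t)$.

Suppose that $R(s_n)>0$ for some $s_n\to\infty$. We may assume $nR^2\le s_n/4$ on $[0,s_n]$. We use a doubling argument as in [PQS]. Start at $s=s_n$, and replace $s$ by $t$ whenever some $t\in[s-nR(s)^2,s]$ has $R(t)>2R(s)$. The steps add up to at most $s_n/3$. Since $R$ is bounded on $[0,s_n]$, the process stops at some $t_n$.

Rescale about $(0,t_n)$ by $R(t_n)$ and pass to a limit. We obtain a $\Lambda$-admissible solution on $\{r>0,\ t\le0\}$ with
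$$M(1,0)\ge\varepsilon,\qquad M\le\varepsilon r^{-4}\quad\text{for }r>2.$$
Duhamel's formula passes to the limit and gives $W\le(-\Delta)^{-1}(\varepsilon r^{-4}+\Lambda r^{-4}\mathbf 1_{B_2})$. Hence $\omega\le\beta(r)$ for a continuous function $\beta$ that equals $1$ for large $r$.

For $\rho>0$, the function
$$\psi(r)=\int_\rho^rs^{d-1}\exp\Big(-\int_1^s\frac{\beta(\sigma)}{\sigma}\,d\sigma\Big)ds$$
is a supersolution of (7.6) that grows like $r^{d-1}$. So, for $\delta>0$ and all large $L$, the subsolution $X-\Lambda\rho^{d-4}-\delta\psi$ is nonpositive at $r=\rho$ and at $r=L$. It is bounded on $[\rho,L]\times(-\infty,0]$, and solutions of the Dirichlet problem on $[\rho,L]$ decay exponentially. It is therefore nonpositive. Letting $L\to\infty$, $\delta\to0$ and $\rho\to0$ gives $X\equiv0$, a contradiction.

Thus $\sup_rr^4M\to0$. The claim for $W$ now follows from Duhamel's formula and the bounds
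$$W_0\le\eta r^{-2}+C_\eta r^{-4},\quad e^{t\Delta}r^{-2}\le r^{-2},\quad r^2e^{t\Delta}r^{-4}\le C/t,\quad \int_0^\infty e^{t\Delta}r^{-4}\,dt\le r^{-2}.$$
This proves (7.5). ∎

## 8. Proof of Theorem 1.5

In this section $M$ and $W$ denote profiles. They must solve
$$\Delta M+uW=m:=2M+\tfrac r2M_r,\qquad \Delta W+M=n:=W+\tfrac r2W_r.\tag{8.1}$$
Equivalently,
$$rP_r+NP=(dW-2)M+r^2(\tfrac12-W)P,\qquad rQ_r+NQ=M-W+\tfrac{r^2}2Q.\tag{8.2}$$
The pair $(m,n)$ is the profile of $U_t$. So (3.1) and (2.3) give
$$\begin{aligned}&\Delta_{N+2}P+r(W-\tfrac12)P_r+(NW-3)P=-uQ,&&\Delta_{N+2}Q-\tfrac r2Q_r-2Q=-P,\\ &\Delta m+r(W-\tfrac12)m_r+(dW-3)m=-un,&&\Delta n-\tfrac r2n_r-2n=-m.\end{aligned}\tag{8.3}$$

Consider the regular solution of (8.1) with $(M,W)(0)=(a,b)$ in
$$\Sigma=\{2/d\le b\le a\}\setminus\{(2/d,2/d)\}.$$
The excluded vertex corresponds to a constant solution. By (8.2), $NP(0)=(db-2)a$ and $NQ(0)=a-b$.

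Let $r_*\in[0,\infty]$ be the first zero of any of $P,Q,m,n$. On $[0,r_*)$ the functions $M,W$ decrease, while $r^4M$ and $r^2W$ increase. So the solution exists there, and $u\ge(d-4)M>0$. On an interval $[r,2r]\subset(0,r_*]$, $M$ and $W$ vary by bounded factors, and integration of (8.1) gives
$$\int_r^{2r}(m-uW)\frac{d\rho}\rho=O\Big(\frac{M(r)}{r^2}\Big),\qquad \int_r^{2r}(n-M)\frac{d\rho}\rho=O\Big(\frac{W(r)}{r^2}\Big).\tag{8.4}$$

*Step 1: near the vertex, $r_*<\infty$ and $m,n>0$ at $r_*$.* At the vertex, $W=2/d$ and $u=2$. Let $\nu=\frac12-\frac1d$ and $\chi=1-\varepsilon r^2$. Substitute $(\chi,\nu\chi)$ for $(P,Q)$ in the first line of (8.3). The left sides minus the right sides are
$$-2\varepsilon(N+2)+(1-\tfrac4d)\varepsilon r^2+\tfrac2d\chi\qquad\text{and}\qquad\nu\big(-2\varepsilon(N+2)+\varepsilon r^2\big)+\tfrac2d\chi.$$
For small $\varepsilon$, both are positive on $\{r\le\varepsilon^{-1/2}\}$. This persists for $(a,b)$ near the vertex, and so does the positivity of $m,n$ on that interval.

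If $r_*>\varepsilon^{-1/2}$, a positive multiple of this strict subsolution would touch $(P,Q)$ from below at an interior point. That is impossible. Hence $r_*\le\varepsilon^{-1/2}$.

*Step 2: for large $a$, $P$ and $Q$ cannot both vanish at a finite $r_*$.* Suppose they do along a sequence $a_j\to\infty$. By (8.2),
$$M(r_*)\le W(r_*)\le2/d.\tag{8.5}$$
We claim that $r^4M,r^2W\le\Lambda$ on $(0,\min\{1,r_*\}]$, uniformly in $j$. If $r_*\le2$, this follows from (8.5) and monotonicity. Otherwise, (8.4) with $r=1$ gives $W(1)\le C$ and $M(1)\le CW(1)$.

Put $\ell_j^{-2}=\max\{\sqrt{a_j},b_j\}$ and consider $(\ell_j^4M,\ell_j^2W)(\ell_j\,\cdot)$. One component is at least $\frac12$ on a fixed interval around $0$. By (8.5) and the monotonicity of $r^4M$ and $r^2W$, it follows that $r_*/\ell_j\to\infty$. The rescaled profiles therefore subconverge to a nonzero element of $\mathcal S_\Lambda$.

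By Lemma 5.1(i) and monotonicity, $r^2W\ge4-o(1)$ and $r^4M\ge c$ whenever $\ell_j\ll r\le r_*$. In particular, (8.5) gives $r_*^2\ge2d-o(1)$.

Along a subsequence $r_*\to\bar r\in(2,\infty]$, and the unscaled profiles converge on $(0,\bar r)$ to a solution of (8.1). For this limit put $g=r^4M$ and $\omega=r^2W$. Then $g\ge c$ and $\omega\ge4$, and $g$ is nondecreasing. In the variable $s=\log r$,
$$g''+(d-8+\omega-\tfrac{r^2}2)g'+(d-4)(\omega-4)g=0.$$
Thus $g''\le-\frac12g'$ for $s\le0$. Since $g$ is bounded as $s\to-\infty$, we get $g'=0$ for $s\le0$. Then $\omega=4$ there, and (8.1) and ODE uniqueness show that the limit is $U_C$.

If $\bar r<\infty$, the convergence is $C^1$ up to $\bar r$. This contradicts $P(r_*)=0$.

If $\bar r=\infty$, normalize $(m,n)$ so that its Cauchy data at $r=1$ have norm one. A subsequence converges to a nonzero pair $(\bar m,\bar n)\ge0$ on $(0,\infty)$, which solves the second line of (8.3) with $U=U_C$. In particular $\bar n\not\equiv0$. Then
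$$Z=(|t|^{-3}\bar m,\ |t|^{-2}\bar n)\big(r/\sqrt{|t|}\big)$$
solves (2.3) at $U_C$. On $r=\sqrt{|t|}$ we have $Z_2+r^2Z_1=C|t|^{-2}$. This contradicts Lemma 5.2.

*Step 3: $r_*=\infty$ for some $(a,b)\in\Sigma$.* Suppose that $r_*$ is finite throughout $\Sigma$.

In the interior of $\Sigma$, Hopf's lemma and (8.3) show that each of $P,Q,m,n$ that vanishes at $r_*$ has negative derivative there. On the two edges $r_*=0$, and exactly one of $P(0),Q(0)$ is zero. By (8.3), that function is negative for small $r>0$. Hence $r_*$ is continuous on $\Sigma$.

It follows that
$$F(a,b)=\Big(\frac{P-m}{P+m},\ \frac{Q-n}{Q+n}\Big)(r_*)$$
is a continuous map from $\Sigma$ to the boundary of the square $[-1,1]^2$. The denominators are positive because $M,W>0$.

Restrict $F$ to the boundary of the trapezoid $\Sigma\cap\{a_0\le a\le a_1\}$, with $a_0$ near $2/d$ and $a_1$ large. The edge $b=2/d$ is mapped into the open left side of the square, and the edge $b=a$ into the open bottom side. By Step 1, the image of $\{a=a_0\}$ joins these sides while avoiding $(1,1)$. By Step 2, the image of $\{a=a_1\}$ joins them while avoiding $(-1,-1)$. The winding number is therefore $\pm1$. This is impossible, since $F$ extends continuously to the trapezoid.

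*Step 4: decay at infinity.* Take a profile with $r_*=\infty$, and let $M_\infty,W_\infty$ be its limits at infinity.

If $W_\infty>0$, then (8.4) gives $M_\infty=W_\infty=2/d<\frac12$. By (8.2), $rP_r+NP\ge cr^2P$ for large $r$. So $P\to\infty$, which contradicts $r^2P\le4M$. Hence $W_\infty=0$.

With $g=r^4M$ and $\omega=r^2W$ as before, (8.4) gives
$$\log\frac{g(2r)}{g(r)}\le C\big(W(r)+r^{-2}\big),\qquad \log\frac{\omega(2r)}{\omega(r)}\le C\Big(\frac{M(r)}{W(r)}+r^{-2}\Big).$$
The first inequality shows that $g=O(r)$. Since $\omega$ is increasing, $M/W=O(1/r)$. The second inequality then shows that $\omega$ is bounded. Returning to the first, $g$ is bounded as well.

Thus $(u_*,w_*)=(rM_r+dM,\ rW_r+dW)$ is smooth, positive and belongs to $\mathcal D$. The associated self-similar solution has $T=1$ and $U_t>0$. By Remark 7.3, $(u_*,w_*)\in\mathcal G$. ∎
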